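# A short proof that Brodskiĭ's quasivariety omits a locally indicable group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boß recently disproved a conjecture of Howie by showing that the smallest non-trivial quasivariety of groups closed under extensions does not contain all locally indicable groups. We give a one-page proof from the definitions. A direct calculation shows that a certain two-variable quasi-identity is preserved by extensions, and two piecewise linear maps violate it. The proof uses no transfinite induction, no residual properties, no orderability and no structure theory of Thompson's group.

## 1. Introduction

A group is *locally indicable* if each of its non-trivial finitely generated subgroups maps onto $\mathbb Z$. A *quasivariety* is a non-empty class of groups closed under isomorphisms, subgroups, direct products and ultraproducts. *Brodskiĭ's quasivariety* $\tilde{\mathfrak A}$ is the smallest non-trivial quasivariety closed under extensions. It comes from Brodskiĭ's proof [2] that torsion-free one-relator groups are locally indicable. Every group in $\tilde{\mathfrak A}$ is locally indicable, and Howie [6, p. 62] suggested that the converse might hold.

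Thompson's group $F$ is the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all dyadic, and with slopes that are powers of $2$. This definition is all we shall need to know about $F$.

**Theorem** (Boß [1]). *There are locally indicable groups outside $\tilde{\mathfrak A}$. Indeed, $F$ is one.*

**The known proof.** The only earlier proof I know is the one in [1]. It considers the least ordinal at which $F$ would appear in Brodskiĭ's transfinite construction of $\tilde{\mathfrak A}$, and rules out successor and limit ordinals separately. It relies on five results from the literature:

1. A finitely presented group that embeds in an ultraproduct of groups from a subgroup-closed class is residually in that class [4, Theorem 7.2.5 and Corollary 7.1.21].
2. $F$ is finitely presented [3, Theorem 3.4].
3. Every proper quotient of $F$ is abelian [3, Theorem 4.3].
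4. $F$ embeds in its commutator subgroup [3, Theorem 4.1 and Lemma 4.4].
5. $F$ is bi-orderable [3, Theorem 4.11], and hence locally indicable.

**What is new.** The proof in Section 2 uses neither the transfinite construction nor any of these five results, and it cites nothing in their place. We show directly that the groups satisfying

$$[x,\,y^{xy}]=[x,\,y^{(xy)^2}]=1\quad\Longrightarrow\quad [x,y]=1 \tag{$*$}$$

form a class closed under extensions. Here and below, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Thus $(*)$ is an explicit quasi-identity that holds throughout $\tilde{\mathfrak A}$ and fails in a locally indicable group. The one calculation needed is Lemma 1: if $(a,b)$ violates $(*)$, then so does $(a,[a,b])$.

**Credit.** The choice of $F$ as the counterexample, and the idea of handling an extension by reproducing the obstruction inside its kernel, are from [1]. The premises of $(*)$ are the classical relations of $F$ [3], in the form used by Kim, Koberda and Lodha [7]. We check them by the usual disjoint-support argument, as in [7, Lemma 3.1]. We need only that these relations hold, and not that they present $F$. The slope argument for local indicability is standard.

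## 2. The proof

Call a pair $(a,b)$ of elements of a group *bad* if it violates $(*)$. That is, writing $t=ab$,

$$a \text{ commutes with } b^{t} \text{ and } b^{t^2}, \text{ but not with } b.$$

**Lemma 1.** *If $(a,b)$ is bad, then so are $(b^{-1},a^{-1})$ and $(a,[a,b])$.*

*Proof.* The product of the first pair is $t^{-1}$. Conjugating by $t^n$ shows that $b^{-1}$ commutes with $(a^{-1})^{t^{-n}}$ if and only if $b^{t^n}$ commutes with $a$. Taking $n=0,1,2$ proves the first claim.

For the second, put $u=b^t$ and $v=u^t$, so that $a$ centralises $\langle u,v\rangle$. Put $c=[a,b]$. The product of the pair $(a,c)$ is $s=ac=a^b=a^t$. Since $t=t^t=a^tb^t=su$, we have

$$s=tu^{-1},\qquad c=a^{-1}s=bu^{-1}.$$

From $s=tu^{-1}=a^t$ we get

$$b^s=u,\qquad u^s=uvu^{-1},\qquad v^s=(u^a)^t=v.$$

So conjugation by $s$ maps $\langle b,u,v\rangle$ into $\langle u,v\rangle$. Hence $c^s$ and $c^{s^2}$ lie in $\langle u,v\rangle$, and $a$ commutes with both. But $a$ does not commute with $c$, since it commutes with $u$ and not with $b=cu$. ∎

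**Lemma 2.** *The groups with no bad pair form a non-trivial quasivariety closed under extensions. Hence no group in $\tilde{\mathfrak A}$ has a bad pair.*

*Proof.* The class contains all abelian groups and is closed under subgroups. Badness consists of two equations and one inequation, so a bad pair in a direct product or an ultraproduct yields a bad pair in some factor. The class is therefore a non-trivial quasivariety.

Now let $N\trianglelefteq G$. Suppose that $G$ has a bad pair $(a,b)$ and that $G/N$ has none. We must find a bad pair in $N$. The images of $a$ and $b$ in $G/N$ satisfy the premises of $(*)$, so $c=[a,b]\in N$. By Lemma 1, the pairs

$$(a,\,c),\qquad (c^{-1},\,a^{-1}),\qquad (c^{-1},\,[c^{-1},a^{-1}])$$

are bad in turn. Both entries of the last pair lie in $N$. ∎

**Proof of the Theorem.** Let $F$ act on the right, so that $ab$ means "first $a$, then $b$".

*$F$ has a bad pair.* Let $a,b\in F$ be the maps whose graphs join the following points by straight segments:

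$$a:\ (0,0),\ (\tfrac14,\tfrac12),\ (\tfrac34,\tfrac34),\ (1,1);\qquad\quad b:\ (0,0),\ (\tfrac14,\tfrac14),\ (\tfrac12,\tfrac34),\ (1,1).$$

They do not commute, since $t=ab$ sends $\frac14$ to $\frac34$ while $ba$ sends it to $\frac12$. The map $b$ is supported in $[\frac14,1]$, and both $t$ and $t^2$ carry this interval into $[\frac34,1]$. So $b^t$ and $b^{t^2}$ are supported in $[\frac34,1]$. They therefore commute with $a$, which is supported in $[0,\frac34]$. Thus $(a,b)$ is bad, and $F\notin\tilde{\mathfrak A}$ by Lemma 2.

*$F$ is locally indicable.* Let $H\le F$ be non-trivial and finitely generated. Let $p\in[0,1)$ be maximal such that $H$ fixes $[0,p]$ pointwise. Taking $\log_2$ of the right-hand slope at $p$ defines a homomorphism $H\to\mathbb Z$. If it were zero, the finitely many generators of $H$ would all be the identity on some interval $[p,p+\varepsilon]$ with $\varepsilon>0$, contrary to the choice of $p$. So its image is infinite cyclic. ∎

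## 3. Complements

The proof is complete. The following two observations relate it to the rest of [1].

**The transfinite definition of $\tilde{\mathfrak A}$.** One may instead define $\tilde{\mathfrak A}$ by Brodskiĭ's construction, as in [1, Section 2]. This starts from the torsion-free abelian groups and repeatedly takes extensions and subgroups of ultraproducts. The class in Lemma 2 contains the starting groups and is closed under both operations. So the proof applies unchanged with that definition, and does not depend on the equivalence of the two definitions [2, Lemma 5].

**Boß's general criterion.** In [1] the Theorem is deduced from the criterion below. We did not need it, but it too has a short proof by exhibiting a suitable quasivariety.

**Proposition** ([1, Theorem 3.1]). *Let $G$ be a finitely presented non-abelian group that embeds in its commutator subgroup $G'$ and whose proper quotients are all abelian. Then $G\notin\tilde{\mathfrak A}$.*

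*Proof.* Let $\mathcal Q$ be the class of groups containing no copy of $G$. Write $G=\langle X\mid r_1,\dots,r_m\rangle$ with $X$ finite, and let the word $w$ represent a non-trivial element of $G'$. Every non-trivial normal subgroup of $G$ contains $G'$, so a homomorphism from $G$ is injective exactly when it does not kill $w$. (Compare the characterisation of isolated groups in [5].) Hence $\mathcal Q$ consists of the groups in which the finite system $r_1=\dots=r_m=1$, $w\ne1$ has no solution. As in Lemma 2, it is a quasivariety containing all abelian groups.

Suppose that $G\le E$ and $N\trianglelefteq E$. Either $G\cap N=1$, and $G$ embeds in $E/N$, or $G'\le N$, and $G$ embeds in $N$. So $\mathcal Q$ is closed under extensions. Therefore $\tilde{\mathfrak A}\subseteq\mathcal Q$, while $G\notin\mathcal Q$. ∎
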